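\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{construction}{Construction}
\newtheorem{question}{Question}
\DeclareMathOperator{\sat}{sat}

\title{A short proof for saturation numbers in tripartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For graphs $H$ and $F$, let $\sat(H,F)$ be the least size of a maximal $F$-free spanning subgraph of $H$.
Sullivan and Wenger found $\sat(K_{n_1,n_2,n_3},K_{\ell,\ell,\ell})$ and $\sat(K_{n_1,n_2,n_3},K_{\ell,\ell,\ell-1})$, together with all extremal graphs, when the partite sets are large.
We prove both results by a single count of edges around a small independent set, with no case analysis on degrees or on the sizes of the partite sets.
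A variant lowers the required size of the partite sets from cubic to linear in $\ell$.
We also shorten the proof of their estimate for $K_{\ell,\ell,\ell-2}$.
\end{abstract}

\section{Introduction}

We work with finite simple graphs, writing $E(G)$ for the edge set of $G$ and $G[X]$ for the subgraph induced by $X$.
Fix a host graph $H$.
A \emph{nonedge} of a spanning subgraph $G$ of $H$ is an edge of $H$ that is missing from $G$.
We call $G$ \emph{$F$-saturated} if it has no copy of $F$ and adding any one nonedge creates a copy.
The fewest edges that such a graph can have is the \emph{saturation number} $\sat(H,F)$.

The subject goes back to Erd\H os, Hajnal, and Moon~\cite{EHM}, who computed $\sat(K_n,K_k)$; see~\cite{CFFS} for a survey.
Their conjecture on bipartite hosts was settled by Bollob\'as~\cite{Bol} and by Wessel~\cite{Wes}.
For balanced multipartite hosts, Ferrara, Jacobson, Pfender, and Wenger~\cite{FJPW} treated triangles, and Gir\~ao, Kittipassorn, and Popielarz~\cite{GKP} obtained asymptotic results for larger cliques.

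Sullivan and Wenger~\cite{SW} proved that
\[\sat(K_{n_1,n_2,n_3},K_{\ell,\ell,\ell})=2\ell(n_1+n_2+n_3)-3\ell^2-3\]
when every $n_i$ is at least $32\ell^3+40\ell^2+11\ell$, and they listed the extremal graphs.
They did the same for $K_{\ell,\ell,\ell-1}$, and they found $\sat(K_{n,n,n},K_{\ell,\ell,\ell-2})$ up to an additive constant.
He and Lu~\cite{HL} later extended the first formula to disjoint copies of $K_{\ell,\ell,\ell}$.

Most of the work behind the displayed formula in~\cite{SW} goes into showing that each partite set has minimum degree $2\ell$.
This is done by improving bounds on the three minimum degrees in turn, with separate arguments for nearly balanced and very unbalanced hosts.
We bypass that step.
A random choice gives an independent set with $\ell+2$ vertices in each partite set, and we take a vertex of least degree from each of these three groups.
Each unit by which one of the three degrees exceeds $2\ell$ costs at most $\ell+1$ edges in the natural edge count, but it exposes $\ell+2$ edges that the count missed.
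This comparison gives both the formula and the structure of the extremal graphs.

Several ingredients are borrowed.
Counting the edges between two partite sets through the neighborhood of a vertex in the third is done in~\cite{FJPW} and~\cite{SW}.
Vertices of least degree in the parts of an independent set are used in~\cite{GKP}, where the independent set contains almost all vertices and the bound is asymptotic.
The extremal graphs, and the way they are recognized from three vertices of degree $2\ell$, are due to~\cite{SW}.
Our contribution is the exact comparison above, for which a very small independent set is enough.

Section~\ref{sec:con} describes the extremal graphs, and Section~\ref{sec:main} contains the main proof.
The remaining sections are not needed for that proof: Section~\ref{sec:two} deals with $K_{\ell,\ell,\ell-2}$, and Section~\ref{sec:end} gives the linear bound on the partite sets.
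No result from the literature is assumed in the proofs.

The host $K_{n_1,n_2,n_3}$ has partite sets $V_1,V_2,V_3$, where $|V_i|=n_i$ and $n_1\ge n_2\ge n_3$.
The letters $i,j,k$ always denote $1,2,3$ in some order.
We write $N(v)$ and $d(v)$ for the neighborhood and degree of $v$, and $[X,Y]$ for the set of edges between $X$ and $Y$.
In any complete tripartite subgraph of the host with three nonempty classes, the classes lie in three different partite sets, since one vertex from each class gives a triangle.

\section{Constructions of saturated subgraphs of $K_{n_1,n_2,n_3}$}\label{sec:con}

The graphs below are the relevant cases of Constructions 1--3 in~\cite{SW}.
Let $m\ge1$ and $n_3\ge 2m$.

\begin{construction}\label{con:full}
Choose $m$-sets $S_i\subseteq V_i$ and put $S=S_1\cup S_2\cup S_3$.
Let $G_m$ consist of all edges of the host that meet $S$.
It has $2m(n_1+n_2+n_3)-3m^2$ edges.
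\end{construction}

\begin{construction}\label{con:del}
From $G_m$ delete three edges, one between each two of $S_1,S_2,S_3$, that together form a triangle or a path.
\end{construction}

\begin{proposition}\label{prop:con}
{\rm(a)} For $1\le p\le m$, the graph $G_m$ is $K_{m+1,m+1,p}$-saturated.

{\rm(b)} Let $G$ arise from $G_m$ by deleting one edge between each two of $S_1,S_2,S_3$.
Then $G$ is $K_{m,m,m}$-saturated if and only if the deleted edges form a triangle or a path.
\end{proposition}

\begin{proof}
(a) In a copy of $K_{m+1,m+1,p}$, both large classes would contain a vertex outside $S$, but no two such vertices are adjacent.
Adding a nonedge $xy$ creates $K_{m+1,m+1,m}$ on $S\cup\{x,y\}$.

(b) A copy of $K_{m,m,m}$ in $G$ either has vertex set $S$, or has a vertex in some $V_i\setminus S_i$ and therefore contains $S_j\cup S_k$.
Both options require a deleted edge, so there is no copy.
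Restoring the edge between $S_j$ and $S_k$ creates a copy, with third class in $V_i\setminus S_i$.

Any other nonedge $xy$ has $x\in V_j\setminus S_j$ and $y\in V_k\setminus S_k$ for some $j,k$.
Let $a\in S_j$ and $b\in S_k$ be the vertices that lost an edge to $S_i$.
A copy in $G+xy$ must have $S_i$ as a class, so it avoids $a$ and $b$, and its other classes must be $S_j-a+x$ and $S_k-b+y$.
These sets span a copy exactly when the deleted edge between $S_j$ and $S_k$ contains $a$ or $b$.
Hence $G$ is saturated exactly when every deleted edge meets another one.
As no vertex lies on all three, this means that they form a triangle or a path.
\end{proof}

\section{The saturation numbers of $K_{\ell,\ell,\ell}$ and $K_{\ell,\ell,\ell-1}$}\label{sec:main}

We now prove the two exact results of~\cite{SW}.

\begin{theorem}\label{thm:lll}
If $\ell\ge1$ and $n_3\ge 6\ell(\ell+2)^2$, then
\[\sat(K_{n_1,n_2,n_3},K_{\ell,\ell,\ell})=2\ell(n_1+n_2+n_3)-3\ell^2-3,\]
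and the extremal graphs are precisely those of Construction~\ref{con:del} with $m=\ell$.
\end{theorem}

\begin{theorem}\label{thm:lll1}
If $\ell\ge2$ and $n_3\ge 6(\ell-1)(\ell+1)^2$, then
\[\sat(K_{n_1,n_2,n_3},K_{\ell,\ell,\ell-1})=2(\ell-1)(n_1+n_2+n_3)-3(\ell-1)^2,\]
and $G_{\ell-1}$ is the only extremal graph.
\end{theorem}

For $\ell=1$ the second formula is trivial, since $K_{1,1,0}$ is a single edge.
To treat the theorems together, let $F=K_{\ell,\ell,m}$, where $m\in\{\ell,\ell-1\}$ and $m\ge1$.
Put $c=1$ if $m=\ell$ and $c=0$ if $m=\ell-1$.
Both theorems assume $n_3\ge6m(m+2)^2$, which is weaker than the assumption $n_3\ge32m^3+40m^2+11m$ of~\cite{SW}.
Both assert that the saturation number is
\[s=2m(n_1+n_2+n_3)-3m^2-3c.\]

Let $G$ be $F$-saturated.
Since every class of $F$ has at least $m$ vertices,
\begin{equation}\label{eq:common}
\text{the ends of any nonedge have at least $m$ common neighbors.}
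\end{equation}
Thus a vertex with a nonneighbor in both other partite sets has at least $m$ neighbors in each of them.
Any other vertex has degree at least $n_3$, so $G$ has minimum degree at least $2m$.
We call $\varepsilon(v)=d(v)-2m$ the \emph{excess} of $v$.

\begin{lemma}\label{lem:nbhd}
If $v\in V_i$ has nonneighbors in both $V_j$ and $V_k$, then $N(v)$ spans at least $m^2-c-\varepsilon(v)$ edges.
\end{lemma}

\begin{proof}
Add a nonedge $vx$ with $x\in V_j$, and remove $x$ and the class of $v$ from the resulting copy of $F$.
What remains is a complete bipartite graph $B$ in $G[N(v)]$.

If $m=\ell$, then $B$ has $m-1$ vertices in $V_j$ and $m$ in $V_k$.
A nonneighbor in $V_k$ gives a second such graph with the sizes reversed.
Together they have at least $2m(m-1)-(m-1)^2=m^2-1$ edges.

If $m=\ell-1$, then $B$ contains $K_{m,m}$ unless $x$ was in the small class.
In that event $B$ has $m-1$ vertices in $V_j$ and $m+1$ in $V_k$, so it has $m^2-1$ edges.
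Moreover $\varepsilon(v)\ge1$, because $v$ has at least $m$ neighbors in $V_j$.
\end{proof}

\begin{lemma}\label{lem:ind}
If $|E(G)|\le s$ and $n_3\ge6m(m+2)^2$, then there are $(m+2)$-sets $U_i\subseteq V_i$ whose union is an independent set.
\end{lemma}

\begin{proof}
Choose the three sets uniformly at random and independently, and let $U$ be their union.
At least $2mn_1$ edges meet $V_1$.
Fix $2mn_1$ of them; each lies in $U$ with probability at most $(m+2)^2/(n_1n_3)$.
There are fewer than $2m(n_2+n_3)\le4mn_2$ other edges, and each lies in $U$ with probability at most $(m+2)^2/(n_2n_3)$.
So the expected number of edges in $U$ is less than $6m(m+2)^2/n_3\le1$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:lll} and~\ref{thm:lll1}]
By Proposition~\ref{prop:con}, the graphs named in the theorems are $F$-saturated and have $s$ edges.
It remains to show that any $F$-saturated $G$ with $|E(G)|\le s$ is one of them.

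Take $U_1,U_2,U_3$ from Lemma~\ref{lem:ind}.
Let $v_i$ have least degree in $U_i$, and put $\varepsilon_i=\varepsilon(v_i)$ and $S=N(v_1)\cup N(v_2)\cup N(v_3)$.
For each $i$, mark the following edges between $V_j$ and $V_k$:
\begin{itemize}
\item all edges inside $N(v_i)$;
\item for each vertex of $(V_j\cup V_k)\setminus N(v_i)$, exactly $m$ edges joining it to $N(v_i)$.
\end{itemize}
The latter edges exist by~\eqref{eq:common}.
By Lemma~\ref{lem:nbhd}, we have marked at least
\[(m^2-c-\varepsilon_i)+m(n_j+n_k-2m-\varepsilon_i)\]
edges between $V_j$ and $V_k$.
Summing over $i$ shows that
\begin{equation}\label{eq:marked}
\text{at least $s-(m+1)(\varepsilon_1+\varepsilon_2+\varepsilon_3)$ edges are marked.}
\end{equation}

Every marked edge meets $S$, and every vertex outside $S$ lies on exactly $2m$ marked edges.
The independent set $U_1\cup U_2\cup U_3$ contains the $v_i$ and so avoids $S$.
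Each of the $m+2$ vertices of $U_i$ therefore lies on at least $\varepsilon_i$ unmarked edges.
By independence, no edge is counted twice in this way, and hence
\[|E(G)|\ge s-(m+1)\sum_i\varepsilon_i+(m+2)\sum_i\varepsilon_i=s+\sum_i\varepsilon_i.\]
It follows that $|E(G)|=s$, that each $\varepsilon_i$ is $0$, and that every edge is marked.

Now each $v_i$ has exactly $m$ neighbors in each other partite set.
By~\eqref{eq:common}, $v_j$ and $v_k$ have the same $m$ neighbors in $V_i$; call this set $S_i$.
Every edge meets $S=S_1\cup S_2\cup S_3$, so $G\subseteq G_m$, and $G$ lacks exactly $3c$ edges of $G_m$.
Applying~\eqref{eq:common} to $v_i$ shows that $V_j\setminus S_j$ is completely joined to $S_k$, so all missing edges lie inside $S$.
By Lemma~\ref{lem:nbhd}, at most $c$ of them lie between any two of the $S_i$.
Thus $G=G_m$ when $c=0$.
When $c=1$, exactly one edge is missing between each two of the $S_i$, and Proposition~\ref{prop:con}(b) shows that $G$ comes from Construction~\ref{con:del}.
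\end{proof}

\section{The saturation number of $K_{\ell,\ell,\ell-2}$}\label{sec:two}

The third result of~\cite{SW} is the lower bound $6(\ell-1)n-(72\ell^2-40\ell+54)$ for $\sat(K_{n,n,n},K_{\ell,\ell,\ell-2})$.
It should be read with $\ell\ge3$, since $K_{2,2,0}=C_4$ has saturation number $3n$ in this host~\cite{SW}.
We keep the idea from~\cite{SW} of counting tree components, but replace the subsequent cases and quadratic inequalities by one linear estimate.

\begin{theorem}\label{thm:lll2}
Let $\ell\ge3$ and $m=\ell-1$. For all sufficiently large $n$,
\[6mn-66m^2\le\sat(K_{n,n,n},K_{\ell,\ell,\ell-2})\le6mn-3m^2.\]
\end{theorem}

\begin{proof}
The upper bound is Proposition~\ref{prop:con}(a).
For the lower bound, let $G$ be $K_{m+1,m+1,m-1}$-saturated; we may assume $|E(G)|<6mn$.
Consider a nonedge $xy$ between $V_j$ and $V_k$.
According to whether the small class of the new copy lies in $V_i$ or not, one of the following holds:
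\begin{itemize}
\item[(A)] $xy$ lies in a copy of $K_{m+1,m+1}$ in $G[V_j\cup V_k]+xy$;
\item[(B)] $x$ and $y$ have at least $m+1$ common neighbors.
\end{itemize}
In either case $x$ and $y$ have at least $m-1$ common neighbors, and one of them has at least $m$ neighbors in the partite set of the other.

Let $v_i$ have least degree in $V_i$ and put $S=N(v_1)\cup N(v_2)\cup N(v_3)$, so that $|S|\le2|E(G)|/n<12m$.
Write $S_i=V_i\cap S$, $T_i=V_i\setminus S$, and $T=T_1\cup T_2\cup T_3$.
A vertex $x\in T_j$ is adjacent to neither $v_i$ nor $v_k$, so it has at least $m-1$ neighbors in each of $S_k$ and $S_i$.
Call $x$ \emph{poor} if it has fewer than $2m$ neighbors in $S$.
A poor $x$ has at most $m$ neighbors in each of $S_k$ and $S_i$.
So (A) holds for $xv_i$ and $xv_k$, and $x$ has at least $m$ neighbors in each of $V_i$ and $V_k$.
In particular, all vertices of $T$ have degree at least $2m$.

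Let $P_i$ be the set of poor vertices in $T_j\cup T_k$ with exactly $m-1$ neighbors in $S_j\cup S_k$.
Then $|[T,S]|\ge2m|T|-\sum_i|P_i|$.
Call a component of $G[T_j\cup T_k]$ \emph{bad} if it is a tree with all its vertices in $P_i$, and let $a_i$ be the number of bad components.
Any other component has at least as many edges as it has vertices in $P_i$, so $|[T_j,T_k]|\ge|P_i|-a_i$.
Consequently
\[|E(G)|\ge2m|T|-\sum_i a_i\ge6mn-24m^2-\sum_i a_i,\]
and it suffices to prove $a_i\le14m^2$.

Let $Q$ be the vertex set of a bad component of $G[T_j\cup T_k]$, and let $W$ be the set of vertices in $V_i$ with a neighbor in $Q$.
Each vertex of $Q$ has at least $m$ neighbors in $V_j\cup V_k$, of which only $m-1$ are outside $Q$.
Hence $Q$ meets both $V_j$ and $V_k$.
Given $y\in(T_j\cup T_k)\setminus Q$, choose $x\in Q$ in the other of these two partite sets; then $xy$ is a nonedge.
If (A) held, the copy of $K_{m+1,m+1}$ would meet $Q$ in a forest in which $x$ has degree at least $1$ and all other vertices have degree at least $2$.
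There is no such forest, so (B) holds and $y$ has at least $m+1$ neighbors in $W$.

Next, if some vertex of $T_j$ has only $m-1$ neighbors in $V_k$, then it has none in $T_k$, so every vertex of $T_k$ has at least $m$ neighbors in $V_j$.
After possibly exchanging $j$ and $k$, we may therefore assume that $|[T_k,V_j]|\ge m|T_k|$.
Also $|[T_j,S_k]|\ge(m-1)|T_j|$.

Put $t=n-12m$.
Counting separately the edges between $V_j$ and $V_k$, those meeting $W$, and those meeting $T_i\setminus W$, we obtain
\[6mn>(2m-1)t+(m+1)(2t-|Q|)+2m(t-|W|).\]
Since $|W|\le|[Q,V_i]|$, this gives
\[(m+1)|Q|+2m\,|[Q,V_i]|>n-12m(6m+1).\]
Summing over the bad components yields
\[a_i\bigl(n-12m(6m+1)\bigr)\le2(m+1)n+12m^2n.\]
As $2(m+1)<2m^2$ for $m\ge2$, we have $a_i\le14m^2$ when $n$ is large.
\end{proof}

\section{Conclusion}\label{sec:end}

Apart from $n_3\ge2m$, the size of the partite sets entered Section~\ref{sec:main} only through Lemma~\ref{lem:ind}.
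The same marking proves that lemma for much smaller hosts.

\begin{proposition}
With $m$ as in Section~\ref{sec:main}, Theorems~\ref{thm:lll} and~\ref{thm:lll1} hold whenever $n_3\ge72m$.
\end{proposition}

\begin{proof}
Let $G$ be $F$-saturated with $|E(G)|\le s$.
It suffices to find the independent set of Lemma~\ref{lem:ind}.
Since at least $2mn_k$ edges meet $V_k$, we have $|[V_i,V_j]|<2m(n_i+n_j)$.
Call a vertex \emph{light} if it is adjacent to at most a quarter of each other partite set.
Fewer than $8m(n_i+n_j)/n_j\le16mn_i/n_3\le2n_i/9$ vertices of $V_i$ are adjacent to more than a quarter of $V_j$.
So more than $5n_i/9$ vertices of $V_i$ are light.

Let $v_i$ have least degree among the light vertices of $V_i$.
Define $\varepsilon_i$ and $S$ and mark edges as in Section~\ref{sec:main}.
Lemma~\ref{lem:nbhd} applies to light vertices, so~\eqref{eq:marked} holds.
The set $L_i$ of light vertices in $V_i\setminus S$ satisfies
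\[|L_i|>5n_i/9-n_i/2\ge4m\ge2(m+1).\]
Each vertex of $L_i$ lies on at least $\varepsilon_i$ unmarked edges, and an edge has two ends, so
\[|E(G)|\ge s+\sum_i\left(\tfrac12|L_i|-m-1\right)\varepsilon_i.\]
Thus each $\varepsilon_i$ is $0$, and by~\eqref{eq:marked} every edge is marked and hence meets $S$.
Therefore $L_1\cup L_2\cup L_3$ is independent, and it has at least $m+2$ vertices in each partite set.
\end{proof}

A linear bound is the right order for Theorem~\ref{thm:lll}.
When $n_1=n_2=n_3=\ell$, the saturation number is $3\ell^2-1$, whereas the formula gives $3\ell^2-3$.
The best constant remains to be found.

\begin{question}
What is the least $f(\ell)$ such that the formula in Theorem~\ref{thm:lll} holds whenever $n_1\ge n_2\ge n_3\ge f(\ell)$?
\end{question}

\begin{thebibliography}{9}

\bibitem{Bol}
B.~Bollob\'as, On a conjecture of Erd\H os, Hajnal and Moon, \emph{Amer. Math. Monthly} 74 (1967), 178--179.

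\bibitem{CFFS}
B.~L. Currie, J.~R. Faudree, R.~J. Faudree, and J.~R. Schmitt, A survey of minimum saturated graphs, \emph{Electron. J. Combin.}, Dynamic Survey DS19, second edition (2021).

\bibitem{EHM}
P.~Erd\H os, A.~Hajnal, and J.~W. Moon, A problem in graph theory, \emph{Amer. Math. Monthly} 71 (1964), 1107--1110.

\bibitem{FJPW}
M.~Ferrara, M.~S. Jacobson, F.~Pfender, and P.~S. Wenger, Graph saturation in multipartite graphs, arXiv:1408.3137.

\bibitem{GKP}
A.~Gir\~ao, T.~Kittipassorn, and K.~Popielarz, Partite saturation of complete graphs, arXiv:1708.01607.

\bibitem{HL}
Z.~He and M.~Lu, Saturation number of $tK_{l,l,l}$ in the complete tripartite graph, \emph{Electron. J. Combin.} 28(4) (2021), P4.20.

\bibitem{SW}
E.~Sullivan and P.~S. Wenger, Saturation numbers in tripartite graphs, arXiv:1408.5927.

\bibitem{Wes}
W.~Wessel, \"Uber eine Klasse paarer Graphen, I: Beweis einer Vermutung von Erd\H os, Hajnal und Moon, \emph{Wiss. Z. Tech. Hochsch. Ilmenau} 12 (1966), 253--256.

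\end{thebibliography}

\end{document}
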